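\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label = (\roman*)}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ahat}{\hat{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On circle actions on highly connected manifolds\\ and a Donaldson theorem in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
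\maketitle

\begin{abstract}
We prove that a $3$-connected $8$-manifold admits a nontrivial smooth circle action if and only if its $\Ahat$-genus vanishes and its intersection form is that of a smooth $4$-manifold with trivial first homology. The theorems of Donaldson, Rochlin and Furuta thereby become obstructions to symmetry in dimension $8$, and the $11/8$-conjecture becomes a statement about circle actions. Up to homeomorphism we also determine a) the $(4k-1)$-connected $8k$-manifolds with a circle action for all $k\geq 2$, and b) the $3$-connected GKM $8$-manifolds whose form is definite, even or of signature zero.
\end{abstract}

\section{Introduction}

Petrie \cite{Petrie} conjectured that a homotopy complex projective space with a nontrivial smooth circle action has standard Pontryagin classes. Behind this lies a general problem: which of the smooth manifolds in a given homotopy type carry a circle action? Goertsches, Konstantis and Zoller \cite{GKZ} approached it through GKM theory. They constructed GKM actions on linear $S^4$-bundles over $S^4$ and found homotopy equivalent GKM manifolds with different first Pontryagin classes. Their total spaces are $3$-connected $8$-manifolds with fourth Betti number two.

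In this paper we solve the general problem for all $3$-connected $8$-manifolds. Manifolds are closed, oriented and smooth, and actions are smooth. The classical obstruction is the theorem of Atiyah and Hirzebruch \cite{AH} that the $\Ahat$-genus of a spin manifold with a nontrivial circle action vanishes. It turns out that there is exactly one more, and that it comes from dimension $4$.

\begin{thm}\label{thm:main}
A $3$-connected $8$-manifold $M$ admits a nontrivial circle action if and only if
\begin{enumerate}
\item $\Ahat(M)=0$, and
\item the intersection form of $M$ is isomorphic to that of a smooth $4$-manifold $F$ with $H_1(F;\ZZ)=0$.
\end{enumerate}
In this case $M$ admits a semifree circle action with fixed point set any such $F$.
\end{thm}

Gauge theory turns condition (ii) into explicit restrictions. We write $b$ for the rank and $\sigma$ for the signature of the intersection form.

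\begin{cor}\label{cor:gauge}
Let $M$ be a $3$-connected $8$-manifold with $b>0$ and a nontrivial circle action.
\begin{enumerate}
\item If the intersection form is positive definite, then it is diagonal over $\ZZ$, and $M$ is diffeomorphic to $\HH P^2\#\cdots\#\HH P^2$.
\item If the intersection form is even, then $16\mid\sigma$ and $b\geq \frac{10}{8}|\sigma|+2$.
\end{enumerate}
Moreover, $b\geq\frac{11}{8}|\sigma|$ holds for all $M$ as in (ii) if and only if the $11/8$-conjecture holds for smooth spin $4$-manifolds with $H_1=0$.
\end{cor}

For example, for every $g\geq 0$ there is a $3$-connected $8$-manifold with $\Ahat=0$ whose form is the sum of $E_8$ and $g$ hyperbolic planes. It has the same characteristic numbers as the connected sum of eight copies of $\HH P^2$, yet no manifold in its homotopy type admits a circle action. Theorem \ref{thm:main} can be read as an $8$-dimensional counterpart of Fintushel's classification of the simply connected $4$-manifolds with a circle action \cite{Fintushel}.

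Among highly connected manifolds of even dimension, only those of dimension $8k$ have a Pontryagin class that is not determined by the homotopy type. We settle the remaining values of $k$ up to homeomorphism. The gauge-theoretic obstruction has no analogue there.

\begin{thm}\label{thm:higher}
Let $M$ be a $(4k-1)$-connected $8k$-manifold, $k\geq 2$. Then $M$ is homeomorphic to a manifold with a nontrivial circle action if and only if
\begin{enumerate}
\item $k=2$ and $\Ahat(M)=0$, or
\item $k\geq 3$ and all Pontryagin numbers of $M$ vanish.
\end{enumerate}
\end{thm}

The new part of this statement is the existence of the actions for $k=2$. Necessity follows from \cite{AH} and Liu's vanishing theorem \cite{Liu}, and existence for $k\geq3$ is elementary.

Finally we return to GKM actions. For three natural classes of forms, the bundles of \cite{GKZ} are essentially the only building blocks.

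\begin{thm}\label{thm:GKM}
Let $M$ be a $3$-connected $8$-manifold whose intersection form is definite, or even, or of signature zero. The following are equivalent.
\begin{enumerate}
\item $M$ is homeomorphic to a GKM manifold.
\item $M$ is homeomorphic to a manifold with a circle action with finitely many fixed points.
\item $M$ is homeomorphic to $S^8$, to $\HH P^2$, or to the connected sum of a linear $S^4$-bundle over $S^4$ with some number of copies of $S^4\times S^4$.
\end{enumerate}
\end{thm}

In particular $\HH P^2\#\HH P^2$ is not a GKM manifold. We do not decide the GKM question for odd indefinite forms of nonzero signature, and Petrie's conjecture for $\CC P^n$ itself remains open.

The obstructions are derived in Section \ref{sec:obstructions}. For even forms we evaluate rigid indices at the involution in the circle, a method due to Hirzebruch and Slodowy \cite{HS}, and show that the signature is carried by spin $4$-manifolds in the fixed point set. For definite forms we use positivity in the Lefschetz formula to reconstruct the integral lattice from the fixed point data. The closest earlier results we know of treat actions with exactly three fixed points \cite{Jang, Wiemeler, DongWang} and semifree $S^3$-actions on $8$-manifolds with isolated fixed points \cite{HKS}.

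The actions are constructed in Section \ref{sec:construction}, by equivariant surgery on connected sums of projective planes. The actions on $\HH P^2$ and $\OO P^2$ from which we start were studied by Atiyah and Berndt \cite{AB}. Semifree circle actions with fixed point set of codimension $4$ correspond to embeddings of codimension $3$, see Levine \cite{Levine}. From this viewpoint our construction in dimension $8$ is a counterpart of the theorem of Bo\'echat and Haefliger on embeddings of $4$-manifolds in $\RR^7$ \cite{BH}, see also \cite[Theorem 1.1]{CS}. Section \ref{sec:classification} contains the classification and Section \ref{sec:GKM} the application to GKM actions.

\section{Preliminaries}

\subsection{Highly connected manifolds}

Cohomology has integer coefficients unless stated otherwise, and is identified with homology by Poincar\'e duality. Let $M$ be a $(4k-1)$-connected $8k$-manifold and $Q_M$ its intersection form on $H^{4k}(M)$. The stable tangent bundle defines a homomorphism $H_{4k}(M)\to\pi_{4k}(BO)\cong\ZZ$, that is, a class $\alpha_M\in H^{4k}(M)$. It is a fixed nonzero multiple of $p_k(M)$. For $k=1$ it is $p_1/2$ and for $k=2$ it is $p_2/6$. For $\HH P^2$ and $\OO P^2$ it is a generator.

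\begin{thm}[Wall \cite{Wall}]\label{thm:Wall}
The pair $(Q_M,\alpha_M)$ determines $M$ up to connected sum with a homotopy sphere, and hence up to homeomorphism. For $k\leq 2$ the class $\alpha_M$ is characteristic, and for $k\geq3$ the form is even. For $k=1$ every unimodular form with a characteristic vector $\alpha$ satisfying $\alpha^2\equiv\sigma \bmod 224$ occurs.
\end{thm}

For $k\leq2$ the signature theorem shows that $\Ahat(M)$ is a nonzero multiple of $\alpha_M^2-\sigma$. For $k=1$ the factor is $1/224$. Pontryagin classes of these manifolds are homeomorphism invariants, by Novikov's theorem. There is exactly one exotic $8$-sphere $\Sigma$, and $\HH P^2\#\Sigma$ is diffeomorphic to $\HH P^2$ by Kramer and Stolz \cite[Theorem A]{KS}.

We will use repeatedly that a homomorphism between unimodular lattices of the same rank which preserves squares is an isomorphism.

\subsection{Fixed point sets}\label{subsec:fixed}

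For the rest of this section, $S^1$ acts effectively on a $3$-connected $8$-manifold $M$. Note that $\chi(M)=b+2$.

\begin{lem}\label{lem:Smith}
The cohomology of $M^{S^1}$ is torsion free and concentrated in even degrees. The cohomology of $M^{\ZZ_2}$ with coefficients in $\ZZ_2$ is concentrated in even degrees. Both spaces have Euler characteristic $b+2$.
\end{lem}

\begin{proof}
Let $p$ be a prime and $r\geq1$. The circle acts on $M^{\ZZ_{p^r}}$ with fixed point set $M^{S^1}$, so both have Euler characteristic $b+2$. By Smith theory \cite[Chapter III]{Bredon} the total mod $p$ Betti number of $M^{\ZZ_{p^r}}$ is at most $b+2$. Hence its mod $p$ cohomology vanishes in odd degrees. For large $r$ we have $M^{\ZZ_{p^r}}=M^{S^1}$.
\end{proof}

The normal bundle of a component of $M^{S^1}$ has a unique invariant complex structure for which all weights are positive. Together with the orientation of $M$ it orients the component. For an isolated fixed point this orientation is a sign, and we call the point \emph{positive} or \emph{negative} accordingly. With these conventions, the signature of any manifold with a circle action is the sum of the signatures of its fixed components \cite{AH}.

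Along a component of $M^{\ZZ_m}$ the isotropy representation of $\ZZ_m$ is constant. Hence the weights at two fixed points in that component agree modulo $m$, up to order and signs.

Let $\tau\in H^2(BS^1)$ be the generator. Every $y\in H^4(M)$ has a lift $\tilde y\in H^4_{S^1}(M)$, unique up to multiples of $\tau^2$. The localization formula reads
\begin{equation}\label{eq:loc}
y^2=\sum_{F}\int_F\frac{\tilde y^2}{e_{S^1}(N_F)},
\end{equation}
where $F$ runs through the fixed components and $N_F$ is the normal bundle.

\subsection{Rigidity}\label{subsec:rigidity}

Let $D$ be the Dirac operator. Its equivariant index vanishes \cite{AH}. The equivariant index of $D\otimes T_\CC M$ is constant, by the rigidity theorem conjectured by Witten and proved by Taubes and Bott--Taubes \cite{BT}. In dimension $8$ this constant is $24\Ahat(M)-\sigma=-\sigma$.

Assume from now on that $\sigma\neq0$. Then the action lifts to the spin structure, since otherwise this index would be an odd function on the double cover of $S^1$. Consequently
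\begin{equation}\label{eq:even}
\text{the sum of the weights at each fixed component is even.}
\end{equation}

Put $t=e^{-z}$. In the Lefschetz formula \cite{AS} for $D\otimes E$, a fixed component $F$ with normal weights $m_l$ and corresponding Chern roots $x_l$ contributes
\begin{equation}\label{eq:local}
\int_F\Ahat(F)\,\mathrm{ch}_{S^1}(E)\prod_l\frac{1}{2\sinh((x_l+m_lz)/2)} .
\end{equation}
We abbreviate
\[
h_F=\frac12\sum_l m_l,\qquad R_F=\max_l m_l-h_F,\qquad a_F=\frac{t^{h_F}}{\prod_l(1-t^{m_l})},\qquad T_F=\sum_l(t^{m_l}+t^{-m_l}).
\]
A positive fixed point $p$ contributes $a_p$ to the index of $D$ and $T_pa_p$ to that of $D\otimes T_\CC M$. A negative point contributes the negatives of these terms. As Laurent series in $t$, both $a_p$ and $T_pa_p$ have nonnegative coefficients, and their lowest exponents are $h_p$ and $-R_p$. On the unit circle,
\begin{equation}\label{eq:circle}
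a_p(e^{i\theta})=\prod_{l=1}^4\frac{1}{2\sin(m_l\theta/2)}.
\end{equation}

\begin{lem}\label{lem:pole}
Let $m>1$ be a weight at a positive fixed point, and let $Z$ be the component of $M^{\ZZ_m}$ through this point. Assume that either
\begin{enumerate}
\item no weight of the action exceeds $m$, or
\item at every positive fixed point the four weights form two pairs of equal numbers.
\end{enumerate}
Then $Z$ contains a fixed component which is not a positive point.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/m}$. The sum of the contributions to the index of $D$ from the fixed components in $Z$ is holomorphic at $t=\zeta$. This is the usual transfer argument, cf.\ \cite{BT}: for $t=\zeta e^{-z}$ the sum is the localization of an equivariant integral over $Z$, whose integrand is holomorphic near $z=0$ because $\zeta$ fixes no nonzero normal vector of $Z$.

Suppose $Z$ contains only positive fixed points. Under either assumption, \eqref{eq:circle} shows that all their contributions are positive for $\theta$ slightly smaller than $2\pi/m$. At least one of them tends to infinity as $\theta\to2\pi/m$, a contradiction.
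\end{proof}

\section{Obstructions}\label{sec:obstructions}

Throughout this section $S^1$ acts effectively on a $3$-connected $8$-manifold $M$.

\subsection{Even forms}

\begin{prop}\label{prop:even}
Suppose that $Q_M$ is even and $\sigma\neq0$. Then $M^{S^1}$ has $4$-dimensional spin components $F_1,\ldots,F_s$ which, suitably oriented, satisfy
\[
\sum_j\sigma(F_j)=\sigma,\qquad \sum_j b_2(F_j)\leq b .
\]
\end{prop}

\begin{proof}
Let $Y$ be a component of $M^{\ZZ_2}$, with normal bundle $\nu$ of rank $r$. By Lemma \ref{lem:Smith} it is orientable and has positive Euler characteristic, so it contains a fixed point of the circle. There, $r$ is twice the number of odd weights. By \eqref{eq:even} we have $r\in\{4,8\}$.

We first consider the $\ZZ_2$-equivariant Stiefel--Whitney classes of $TM$. As $Q_M$ is even, $w_4(M)=0$. Since $M$ is $3$-connected, the equivariant classes of degree at most $4$ are therefore pulled back from $H^*(B\ZZ_2;\ZZ_2)=\ZZ_2[\omega]$. The total class restricts on $Y$ to
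\[
w(Y)\sum_i w_i(\nu)(1+\omega)^{r-i}.
\]
The coefficient of $\omega^4$ in degree $4$ is $\binom r4$, which is odd for $r=4$ and even for $r=8$. Hence all components of $M^{\ZZ_2}$ have the same dimension. If $r=4$, the terms of degree $2$ and $4$ are
\[
w_2(Y)+w_2(\nu)\qquad\text{and}\qquad \omega^4+w_2(\nu)\,\omega^2+(\text{a class in }H^4(Y;\ZZ_2)).
\]
Thus $w_2(Y)=w_2(\nu)=0$, and $Y$ is spin.

Next we apply the Lefschetz formula to the involution $g=-1\in S^1$. Up to a sign which does not depend on $E$, the component $Y$ contributes
\[
\int_Y\Ahat(Y)\,\mathrm{ch}_g(E)\prod_l\frac1{2\cosh(x_l/2)}
\]
to the index of $D\otimes E$, where $\pm x_l$ are the roots of $\nu\otimes\CC$, see \cite{AH}. An isolated point contributes $\pm\frac1{16}$ for $D$ and $\mp\frac12$ for $D\otimes T_\CC M$. If all components were points, the vanishing of the first index would force the second to vanish. But the second index is $-\sigma$. So all components are $4$-dimensional, and we orient them such that all signs are $+$.

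On $Y$ we have $\Ahat(Y)\prod_l(2\cosh(x_l/2))^{-1}=\frac14\big(1-\frac{1}{24}p_1(Y)-\frac18p_1(\nu)\big)$ and $\mathrm{ch}_g(T_\CC M)=p_1(Y)-p_1(\nu)$. As $p_1(Y)[Y]=3\sigma(Y)$, the two indices give
\[
0=-\frac1{32}\sum_Y\big(\sigma(Y)+p_1(\nu)[Y]\big),\qquad
-\sigma=\frac14\sum_Y\big(3\sigma(Y)-p_1(\nu)[Y]\big).
\]
Hence $\sigma=-\sum_Y\sigma(Y)$. If the circle acts nontrivially on $Y$, then $\sigma(Y)=-8\Ahat(Y)=0$, because $Y$ is spin. The other $Y$ are components of $M^{S^1}$, and we take them with reversed orientation as the $F_j$. The inequality follows from $\sum_Y(b_2(Y)+2)=b+2$.
\end{proof}

\subsection{Definite forms}

\begin{prop}\label{prop:definite}
Suppose that $Q_M$ is positive definite and $b>0$. Then $Q_M$ is diagonal over $\ZZ$. If all fixed points are isolated, then $b=1$.
\end{prop}

Here $\sigma=b\neq0$, so Section \ref{subsec:rigidity} applies. A fixed component of dimension $6$ would have the single weight $1$, contradicting \eqref{eq:even}. We have
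\[
\sum_F\big(\chi(F)-\sigma(F)\big)=\chi(M)-\sigma=2 .
\]
By Lemma \ref{lem:Smith}, a positive point contributes $0$ to this sum. A negative point and a surface, which is necessarily a sphere, contribute $2$. A $4$-manifold contributes $2+2b_2^-$. Hence $M^{S^1}$ consists of positive points and exactly one further component $F_0$. It is a negative point, a $2$-sphere, or a $4$-manifold with $b_2^-=0$.

By Lemma \ref{lem:pole}(i), \emph{the largest weight $w$ of the action occurs at $F_0$, and every point with weight $w$ lies in the component $Z$ of $M^{\ZZ_w}$ through $F_0$.} We prove the proposition case by case. Sums over $p$ run over the positive points.

\subsubsection{The case of a negative point}

There are $b+1$ positive points. Writing the index $0$ for $F_0$, rigidity gives
\begin{equation}\label{eq:point}
a_0=\sum_pa_p,\qquad T_0a_0=b+\sum_pT_pa_p .
\end{equation}
The first identity implies $h_p\geq h_0$ for all $p$, and the second implies $R_0\geq0$.

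Suppose $R_0>0$. Then the weights at $F_0$ are $w,m_1,m_2,m_3$ with $w>m_1+m_2+m_3$. By \eqref{eq:point} some $p$ has $R_p=R_0$. Since $h_p\geq h_0$ and no weight exceeds $w$, the point $p$ has the weight $w$, and $h_p=h_0$. In particular $p\in Z$. Its other weights arise from $m_1,m_2,m_3$ by replacing $m_l$ with $w-m_l$ for $l$ in some set $I$, and $h_p=h_0$ means
\[
\sum_{l\in I}(w-2m_l)=0 .
\]
This is impossible for $|I|\geq2$. For $|I|\leq1$ it says that $p$ and $F_0$ have the same weights. Then $a_p=a_0$, which contradicts \eqref{eq:point}, as there is a second positive point.

So $R_0=0$. Then $w$ is the sum of the other three weights at $F_0$, and the constant term of $T_0a_0$ is $1$. By \eqref{eq:point} we get $b=1$.

\subsubsection{The case of a $2$-sphere}

There are $b$ positive points. The normal bundle of $S=F_0$ is a sum of three line bundles, with weights $(m_1,m_2,m_3)=(u,v,w)$, where $u\leq v\leq w$, and with degrees $n_1,n_2,n_3$. Put $c_m=(1+t^m)/(1-t^m)$ and
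\[
A=\tfrac12a_S\,(n_1c_u+n_2c_v+n_3c_w),\qquad B=(2+T_S)A-a_S\sum_{l=1}^3n_l(t^{-m_l}-t^{m_l}).
\]
By \eqref{eq:local}, $S$ contributes $-A$ and $-B$ to the two indices. Hence
\begin{equation}\label{eq:sphere}
\sum_pa_p=A,\qquad b+\sum_pT_pa_p=B .
\end{equation}
For later use we record that at $t=e^{i\theta}$
\begin{equation}\label{eq:Acircle}
A=\frac{n_1\cot(u\theta/2)+n_2\cot(v\theta/2)+n_3\cot(w\theta/2)}{16\sin(u\theta/2)\sin(v\theta/2)\sin(w\theta/2)},
\end{equation}
and that the equivariant signature theorem \cite{AS} reads
\begin{equation}\label{eq:sign}
\sum_p\ \prod_{m\text{ weight at }p}\cot\frac{m\theta}{2}
=b+2\cot\frac{u\theta}2\cot\frac{v\theta}2\cot\frac{w\theta}2\,\sum_{l=1}^3\frac{n_l}{\sin (m_l\theta)} .
\end{equation}

\begin{lem}\label{lem:sum}
We have $w=u+v$. Every positive point either satisfies $h_p=w$ or lies in $Z$, but not both.
\end{lem}

\begin{proof}
The series $A$ has no terms of degree below $h_S$. By \eqref{eq:sphere} we have $h_p\geq h_S$ for all $p$, and the number $N$ of points with $h_p=h_S$ equals $(n_1+n_2+n_3)/2$. The series $B$ has no terms of degree below $-R_S$, and by \eqref{eq:sphere} its constant term is positive. So $R_S\geq0$, that is, $w\geq u+v$. In particular $Z$ is $4$-dimensional, and the coefficient of $t^{-R_S}$ in $B$ is $N-n_3$.

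Let $N'$ be the number of positive points in $Z$. Each has weights $(w,w,m,m')$ with $m\in\{u,w-u\}$ and $m'\in\{v,w-v\}$. At all other points the weights are smaller than $w$. Compare the double poles of the first identity in \eqref{eq:sphere} at $\theta=2\pi/w$, using \eqref{eq:circle} and \eqref{eq:Acircle}. Since $\cos(w\theta/2)=-1$ there, we obtain
\begin{equation}\label{eq:n3}
N'=-n_3 .
\end{equation}

A point in $Z$ has $h_p>w\geq h_S$, so $R_p<R_S$. A point outside $Z$ also has $R_p<R_S$, as $h_p\geq h_S$ and its weights are smaller than $w$. The coefficient of $t^{-R_S}$ in the second identity of \eqref{eq:sphere} therefore gives
\[
N+N'=\begin{cases}0&\text{if }R_S>0,\\ b&\text{if }R_S=0.\end{cases}
\]
If $R_S>0$, then $N'=n_3=0$ and $n_1=-n_2$. The function $A=\sum_pa_p$ then has no pole at $\theta=2\pi/w$, so $n_1(\cot(\pi u/w)-\cot(\pi v/w))=0$. Thus $n_1=0$ or $u=v$. In both cases $A=0$, which is absurd. So $R_S=0$, $h_S=w$ and $N+N'=b$.
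\end{proof}

\begin{lem}\label{lem:types}
The weights at each positive point are $(u,u,v,v)$, $(u,u,w,w)$ or $(v,v,w,w)$.
\end{lem}

\begin{proof}
A point in $Z$ has weights $(w,w,m,m')$ with $m,m'\in\{u,v\}$. If $u\neq v$, then $\cot(\pi u/w)=-\cot(\pi v/w)\neq0$. The double poles of \eqref{eq:sign} at $\theta=2\pi/w$, together with \eqref{eq:n3}, give
\[
\sum_{p\in Z}\cot\frac{\pi m}{w}\cot\frac{\pi m'}{w}=n_3\cot\frac{\pi u}{w}\cot\frac{\pi v}{w}=N'\cot^2\frac{\pi u}{w}.
\]
Each of the $N'$ summands is $\pm\cot^2(\pi u/w)$, so all signs are $+$. Hence $m=m'$ at all points of $Z$.

Since $w=u+v$, a point with weights $(m,m,w,w)$, where $m\in\{u,v\}$, satisfies $a_p=\frac12a_S(c_m-c_w)$. Subtracting these terms from \eqref{eq:sphere} and using \eqref{eq:n3}, we find
\[
\sum_{p\notin Z}a_p=\tfrac12a_S(n_1'c_u+n_2'c_v)\qquad\text{with }n_1'+n_2'=2N .
\]
The left side has no pole at $\theta=2\pi/w$, so $n_1'=n_2'$ if $u\neq v$. In any case the right side equals $\frac N2a_S(c_u+c_v)$, that is,
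\begin{equation}\label{eq:rest}
\sum_{p\notin Z}a_p=\frac{N\,t^w}{(1-t^u)^2(1-t^v)^2}.
\end{equation}

The left side has $N$ terms, and at each of these points the weights add up to $2u+2v$. Let $m$ be the largest of all these weights. By \eqref{eq:circle} the left side tends to infinity as $\theta$ increases to $2\pi/m$, so $m\leq v$. The power series expansion of \eqref{eq:rest} shows that no weight is smaller than $u$. If $u=v$ we are done. If $u<v$, the expansion also shows that the weight $u$ occurs $2N$ times in total. It cannot occur three times at one point, because the fourth weight would be $2v-u>v$. So it occurs twice at each point, and the other two weights equal $v$.
\end{proof}

As the action is effective and $w=u+v$, the numbers $u,v,w$ are pairwise coprime. By Lemma \ref{lem:types} the weights at $p$ are $(m_p,m_p,m_p',m_p')$ with $m_p$ and $m_p'$ coprime. Given $y\in H^4(M)$, choose the lift with $\tilde y|_S\in H^2(S)\,\tau$ and write $\tilde y|_p=y_p\tau^2$.

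If $m_p>1$, then $p$ and $S$ lie in the same component of $M^{\ZZ_{m_p}}$, by Lemma \ref{lem:pole}(ii). The restriction of $\tilde y$ to $H^4(B\ZZ_{m_p})=\ZZ_{m_p}$ at a point of this component does not depend on the point. Hence $m_p$ divides $y_p$, and so does $m_p'$. Now \eqref{eq:loc} gives
\[
y^2=\sum_p\Big(\frac{y_p}{m_pm_p'}\Big)^2 .
\]
Thus $y\mapsto (y_p/m_pm_p')_p$ is an isometry from $Q_M$ onto the standard lattice $\ZZ^b$.

\subsubsection{The case of a $4$-manifold}

The weights at $F_0$ are $u\leq w$. They are coprime with even sum, hence both odd. We claim that $w=1$.

Otherwise $u<w$, and $Z$ is $6$-dimensional. Its normal bundle is a complex line bundle on which $\ZZ_w$ acts with weight $u$, and this orients $Z$. A positive point in $Z$ has weights $(w,w,w,m)$ with $m\in\{u,w-u\}$, and $m=u$ by \eqref{eq:even}. Hence the fixed components in $Z$ receive the same orientations from $Z$ as from $M$. This gives
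\[
0=\sigma(Z)=b_2(F_0)+\#\{p\in Z\},
\]
so $H^2(F_0)=0$. The normal bundle of $F_0$ is then a sum of two trivial line bundles, and $p_1(F_0)=0$. By \eqref{eq:local}, $F_0$ contributes nothing to the index of $D$. So $\sum_pa_p=0$, there are no positive points, and $b=0$. This contradiction proves the claim.

The action is thus semifree. Given $y\in H^4(M)$, choose the lift with $\tilde y|_{F_0}=\beta\tau+\gamma$, where $\beta\in H^2(F_0)$ and $\gamma\in H^4(F_0)$, and write $\tilde y|_p=y_p\tau^2$. By \eqref{eq:loc},
\[
y^2=\beta^2+\sum_py_p^2 .
\]
There are $b-b_2(F_0)$ positive points, so $Q_M\cong Q_{F_0}\oplus\ZZ^{\,b-b_2(F_0)}$. The form $Q_{F_0}$ is positive definite, hence diagonal by Donaldson's theorem \cite{Donaldson}. This completes the proof of Proposition \ref{prop:definite}. \qed

\section{Construction of the actions}\label{sec:construction}

\subsection{Equivariant surgery}

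We treat dimensions $8$ and $16$ together. Let $\KK$ be $\CC$ or $\HH$, let $d\in\{2,4\}$ be its real dimension, and let $G$ be its group of unit elements. We write $V$ for $\KK$ as a $G$-representation.

The group $G$ acts by the automorphisms $x+ye\mapsto x+(gy)e$ on the Cayley--Dickson double $\KK\oplus\KK e$, which is $\HH$ or $\OO$. Hence it acts on the projective plane $P=\HH P^2$, respectively $\OO P^2$. This action is semifree, with fixed point set $\KK P^2$ and normal representation $V\oplus V$. Taking equivariant connected sums at fixed points, we obtain semifree actions on
\[
X_0=\#^{a_+}P\ \#^{a_-}\overline P\qquad\text{with fixed point set}\qquad F_0=\#^{a_+}\KK P^2\ \#^{a_-}\overline{\KK P^2}.
\]

The circle $S^1\subset G$ makes the normal bundle $N$ of $F_0$ a complex bundle of rank $d$ and weight $1$. A class $y\in H^{2d}(X_0)$ has a lift to $H^{2d}_{S^1}(X_0)$, unique up to multiples of $\tau^d$. Let $\rho(y)\in H^d(F_0)$ be the coefficient of $\tau^{d/2}$ in the restriction of the lift to $F_0$, and put $u=\rho(\alpha_{X_0})$.

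\begin{lem}\label{lem:rho}
The map $\rho\colon H^{2d}(X_0)\to H^d(F_0)$ is an isometry, and $u$ is a primitive characteristic vector with $u^2=a_+-a_-$. We have $u=c_{d/2}(N)$, and for $d=4$ also $2u=p_1(F_0)$.
\end{lem}

\begin{proof}
The localization formula gives $y^2=\rho(y)^2$, so $\rho$ is an isometry. The class $\alpha_{X_0}$ is a sum of generators of the summands, which gives the stated properties of $u$.

Let $x_l$ be the Chern roots of $N$. The equivariant class $p_1$ restricts on $F_0$ to $p_1(F_0)+\sum(x_l+\tau)^2$. For $d=2$ this gives $\rho(p_1)=2c_1(N)$. For $d=4$ it is a multiple of $\tau^2$, since $X_0$ is $7$-connected. Hence $p_1(F_0)=-\sum x_l^2=2c_2(N)$. The equivariant class $p_1^2-2p_2$ restricts to $\sum(x_l+\tau)^4$ plus an element of $H^8(F_0)$. Comparing the coefficients of $\tau^2$ gives $\rho(p_2)=6c_2(N)$.
\end{proof}

\begin{lem}\label{lem:surgery}
Let $S_1,\ldots,S_r\subset F_0$ be disjoint $d$-spheres with trivialized normal bundles. Assume that their classes $v_j$ are part of a basis of $H_d(F_0)$ and satisfy $u\cdot v_j=0$. Let $U$ be their span. Then there is a $(2d-1)$-connected $4d$-manifold $X$ with
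\[
(Q_X,\alpha_X)\cong(U^\perp/U,\,u+U)
\]
and a semifree $G$-action on $X$ whose fixed point set is the result of surgery on the $S_j$.
\end{lem}

\begin{proof}
The structure group of the $G$-bundle $N$ is $\mathrm U(2)$, respectively $\Sp(2)$, and such a bundle over $S^d$ is determined by $c_{d/2}$. By Lemma \ref{lem:rho}, $N|_{S_j}\cong S_j\times(V\oplus V)$ equivariantly. Identify the disc bundle $D(N)$ with a tubular neighborhood of $F_0$, and put $E_j=S_j\times D(V\oplus0)$.

Let $X^*$ be the complement of the interior of $D(N)$. It is $(2d-2)$-connected, because $F_0$ has codimension $2d$. So the sphere $S_j\times\{(1,0)\}\subset\partial X^*$ extends to a map $D^{d+1}\to X^*$. The manifold $X^*/G$ has dimension $3d+1>2(d+1)$. By general position we can deform the projections of these maps, relative to the boundary, into disjoint embeddings which meet the boundary radially. Lifting the homotopies, we obtain discs $D_j\subset X^*$ whose orbits $G\cdot D_j\cong D^{d+1}\times G$ are embedded and disjoint. Then
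\[
\hat S_j=E_j\cup G\cdot D_j\ \cong\ \big(S^d\times D(V)\big)\cup \big(D^{d+1}\times S(V)\big)=S(\RR^{d+1}\oplus V)
\]
are disjoint invariant $2d$-spheres with fixed point sets $S_j$.

Over $E_j$ the normal bundle of $\hat S_j$ is equivariantly trivialized, with fiber $\RR^d\oplus V$. Extending this trivialization equivariantly over $G\cdot D_j$ amounts to extending a framing from $\partial D_j$ to $D_j$. The obstruction lies in $\pi_d(\SO(2d))$, which vanishes for $d=2$ and $d=4$. We can therefore replace $\hat S_j\times D(\RR^d\oplus V)$ by $D(\RR^{d+1}\oplus V)\times S(\RR^d\oplus V)$. This yields a semifree $G$-manifold $X$ with the stated fixed point set.

Localization on $\hat S_j$ gives $\langle y,[\hat S_j]\rangle=\pm\langle\rho(y),[S_j]\rangle$. So $\rho$ maps the class of $\hat S_j$ to $\pm v_j$, and these classes are part of a basis. Surgery on such a family preserves the connectivity. It replaces the middle homology by the orthogonal complement of their span modulo their span, with the induced form and the induced class $\alpha$.
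\end{proof}

To arrange the hypotheses we use the following theorem of Wall \cite{WallForms}.
\begin{quote}
$(*)$ If a unimodular form has $b^+,b^-\geq2$, then its isometry group acts transitively on the primitive characteristic vectors of any given square.
\end{quote}

\subsection{The case of dimension $8$}

\begin{prop}\label{prop:eight}
Let $F$ be a $4$-manifold with $H_1(F)=0$, and let $\alpha\in H^2(F)$ be characteristic with $\alpha^2=\sigma(F)$. Then there is a $3$-connected $8$-manifold with invariants $(Q_F,\alpha)$ which has a semifree circle action with fixed point set $F$.
\end{prop}

\begin{proof}
Surgery on circles generating $\pi_1(F)$ gives a simply connected manifold $F'$. It contains disjoint $2$-spheres with trivial normal bundles on which surgery gives back $F$. Add to $F'$ one summand $\CC P^2\#\overline{\CC P^2}$ and many summands $S^2\times S^2$. All these summands are $S^2$-bundles over $S^2$, and we add a fiber of each to the list of spheres. Surgery on the whole list $S_1,\ldots,S_r$ still gives $F$.

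Simply connected $4$-manifolds with isomorphic forms become diffeomorphic after adding enough copies of $S^2\times S^2$ \cite{WallSimply}. So we may assume that $F'$ is diffeomorphic to some $F_0$ with $a_\pm\geq2$. Then every isometry $H_2(F')\to H_2(F_0)$ is induced by a diffeomorphism \cite{WallDiffeo}.

Since $H_1(F)=0$, the classes $v_j$ of the spheres are part of a basis, and $Q_F\cong U^\perp/U$ for their span $U$. Choose $v_j^*$ with $v_i\cdot v_j^*=\delta_{ij}$, taking a section of odd square for the fiber of $\CC P^2\#\overline{\CC P^2}$. The $v_j$ and $v_j^*$ span a unimodular sublattice $L$, and $H_2(F')\cong Q_F\oplus L$. Let $v$ be the sum of those $v_j$ for which $v_j^*$ has odd square. This is a primitive characteristic vector of $L$.

Therefore $\alpha+v$ is a primitive characteristic vector of $H_2(F')$ of square $\sigma(F')$. It is orthogonal to $U$ and represents $\alpha$ in $U^\perp/U$. By $(*)$ there is a diffeomorphism $F'\to F_0$ which takes $\alpha+v$ to $u$. Now apply Lemma \ref{lem:surgery}.
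\end{proof}

To obtain every smooth structure we need an action on the exotic $8$-sphere. Such actions are classical, compare \cite{Levine, Schultz}. We include a proof of the form we need.

\begin{lem}\label{lem:exotic}
The exotic $8$-sphere $\Sigma$ has a semifree circle action with fixed point set $S^4$.
\end{lem}

\begin{proof}
Take $a_+=a_-=1$. The class $u$ is represented by a fiber of the $S^2$-bundle $F_0=\CC P^2\#\overline{\CC P^2}$. The proof of Lemma \ref{lem:surgery} gives an invariant sphere $\hat S\cong S(\RR^3\oplus\CC)$ in $X_0$, in the class $\pm\alpha_{X_0}$, with an equivariant framing. Surgery on it gives a homotopy sphere.

Since $X_0\#\Sigma\cong X_0$, the manifold $X_0$ contains a framed $4$-sphere on which surgery gives $\Sigma$. Its class is primitive and orthogonal to $\alpha_{X_0}$, hence equal to $\pm\alpha_{X_0}$. Homotopic embeddings of $S^4$ in a simply connected $8$-manifold are isotopic \cite{Haefliger}. So $\Sigma$ arises by surgery on $\hat S$ with some framing. It remains to show that every element of $\pi_4(\SO(4))$ is represented by an equivariant map
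\[
f\colon S(\RR^3\oplus\CC)\longrightarrow\SO(\RR^2\oplus\CC)
\]
which is $1$ near the fixed point set. Here the circle acts on the target by conjugation.

On the universal cover $S^3\times S^3$ of $\SO(4)$, conjugation rotates each factor with weight $\pm1$ about a circle through $1$. Identify one factor equivariantly with $D^3/\partial D^3$, where the circle rotates $D^3$ about an axis. Write $S(\RR^3\oplus\CC)=(D^3\times S^1)\cup(S^2\times D^2)$. Put $f(x,g)=g\cdot x$ on the first piece and $f=1$ on the second. This map is equivariant. It is the image of the generator under the isomorphism $J\colon\pi_1(\SO(3))\to\pi_4(S^3)$. The two factors thus give generators of $\pi_4(\SO(4))\cong\ZZ_2\oplus\ZZ_2$. Products of equivariant maps are equivariant, and the maps can be smoothed equivariantly.
\end{proof}

\subsection{The case of dimension $16$}

\begin{prop}\label{prop:sixteen}
Let $Q$ be a unimodular form and $\alpha$ a characteristic vector with $\alpha^2=\sigma(Q)$. Then there is a $7$-connected $16$-manifold with invariants $(Q,\alpha)$ and a nontrivial semifree $\Sp(1)$-action.
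\end{prop}

\begin{proof}
Add to $Q$ two copies of $\langle1\rangle\oplus\langle-1\rangle$, and let $v_1,v_2$ be the vectors $(1,1)$ in these copies. Then $\alpha+v_1+v_2$ is primitive and characteristic, with square equal to the signature. The enlarged form is odd and indefinite, hence diagonal. By $(*)$ we may identify it with $H_4(F_0)$, for suitable $a_\pm$, such that $\alpha+v_1+v_2=u$.

The manifold $F_0$ is $3$-connected of dimension $8$, and $v_i\cdot v_j=0$. So $v_1$ and $v_2$ are represented by disjoint embedded $4$-spheres. Their normal bundles have Euler number $v_j^2=0$ and, by Lemma \ref{lem:rho}, Pontryagin number $2u\cdot v_j=0$. Hence they are trivial, and Lemma \ref{lem:surgery} applies.
\end{proof}

\section{Topological classification}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $M$ has a nontrivial circle action, which we may take to be effective. Then $\Ahat(M)=0$ by \cite{AH}. Diagonal forms and sums of hyperbolic planes are realized by connected sums of copies of $\CC P^2$, $\overline{\CC P^2}$ and $S^2\times S^2$. This covers odd indefinite forms and even forms of signature zero. By Proposition \ref{prop:definite} it also covers definite forms.

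Let $Q_M$ be even and indefinite with $\sigma\neq0$. The connected sum of the manifolds $F_j$ from Proposition \ref{prop:even} has an even form of signature $\sigma$ and rank at most $b$. It has $H_1=0$ by Lemma \ref{lem:Smith}. Adding copies of $S^2\times S^2$ we reach rank $b$. The resulting form is isomorphic to $Q_M$, since even indefinite forms are determined by rank and signature.

Conversely, assume (i) and (ii), and identify $Q_M$ with $Q_F$. By (i) we have $\alpha_M^2=\sigma$. Proposition \ref{prop:eight} gives a manifold $X$ with the same invariants as $M$ and a semifree action with fixed point set $F$. By Theorem \ref{thm:Wall}, $M$ is diffeomorphic to $X$ or to $X\#\Sigma$. In the second case we use Lemma \ref{lem:exotic} and form the connected sum at fixed points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauge}]
In (i) the form is diagonal by Proposition \ref{prop:definite}. The coordinates of $\alpha_M$ in an orthonormal basis are odd, and $\alpha_M^2=b$, so they are all $\pm1$. Thus $M$ has the invariants of $\#^b\HH P^2$. It is diffeomorphic to this manifold by Theorem \ref{thm:Wall} and \cite{KS}.

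A $4$-manifold with $H_1=0$ and even form is spin. So (ii) follows from Theorem \ref{thm:main} and the theorems of Rochlin, Donaldson \cite{Donaldson} and Furuta \cite{Furuta}. One direction of the last statement follows in the same way. For the other, let $F$ be a spin $4$-manifold with $H_1=0$ which violates the $11/8$-inequality. Its form is indefinite by Donaldson's theorem, so it contains a hyperbolic pair $e,f$. The vector $2e+\frac14\sigma(F)f$ is characteristic of square $\sigma(F)$, and Proposition \ref{prop:eight} applies.
\end{proof}

The examples following Corollary \ref{cor:gauge} are obtained from Theorem \ref{thm:Wall} by taking for $\alpha$ twice a root of $E_8$.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
For $k=2$ the claim follows from \cite{AH}, Proposition \ref{prop:sixteen} and Theorem \ref{thm:Wall}. Let $k\geq3$ and put $n=4k$.

Suppose $M$ has a nontrivial circle action. As $M$ is $4$-connected, its equivariant first Pontryagin class is pulled back from $BS^1$. By Liu's theorem \cite{Liu} the Witten genus of $M$ vanishes; see also \cite{Dessai}. Let $s_j$ denote the $j$-th power sum of the squares of the Pontryagin roots. By the expression of the Witten genus through Eisenstein series \cite{HBJ}, it equals
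\[
c\,s_k^2[M]\,E_{2k}^2+c'\,s_{2k}[M]\,E_{4k}
\]
with nonzero constants $c,c'$. Both $E_{2k}^2$ and $E_{4k}$ have constant term $1$, and their next coefficients are $-8k/B_{2k}$ and $-8k/B_{4k}$. For $k\geq3$ the Bernoulli numbers satisfy $|B_{2k}|<|B_{4k}|$, so the two series are linearly independent. Hence all Pontryagin numbers vanish.

Conversely, suppose they vanish. Then $Q_M$ is even of signature zero and $\alpha_M^2=0$. If $b=0$, then $M$ is homeomorphic to a sphere. Otherwise write $\alpha_M=\ell e$ with $e$ primitive and isotropic, and extend $e$ to a hyperbolic basis.

Every vector bundle over $S^n$ has $w_n=0$, as $n>8$ \cite{Milnor}. So any stable class in $\pi_n(BO)$ has a representative of rank $n$ with Euler number zero, and hence one of rank $n-1$. Let $\xi$ be such a representative of $\ell$. By Theorem \ref{thm:Wall}, $M$ is homeomorphic to the connected sum of the sphere bundle $S(\xi\oplus\RR^2)$ with copies of $S^n\times S^n$. Each summand has a circle action with fixed point set of codimension $2$, given by rotating $\RR^2$. So the connected sum can be formed equivariantly.
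\end{proof}

\section{GKM actions}\label{sec:GKM}

We use the definition of a GKM manifold from \cite[Definition 2.1]{GKZ}: a torus acts, the odd cohomology vanishes, the fixed point set is finite, and the orbits of dimension at most one form a finite union of $2$-spheres.

\begin{proof}[Proof of Theorem \ref{thm:GKM}]
A generic circle in a torus has the same fixed points as the torus. So (i) implies (ii).

Assume (ii). If $Q_M$ is definite, then $b\leq1$ by Proposition \ref{prop:definite}, and $M$ is homeomorphic to $S^8$ or $\HH P^2$. If $Q_M$ is even, then $\sigma=0$ by Proposition \ref{prop:even}. It remains to consider the case $\sigma=0$ and $b>0$. Then $\alpha_M^2=0$, so $\alpha_M=\ell e$ with $\ell\geq0$ and $e$ primitive and isotropic. Choose $f$ with $e\cdot f=1$ and $f^2\in\{0,1\}$. As $\alpha_M$ is characteristic, $f^2\equiv\ell\bmod2$, and the orthogonal complement of $e$ and $f$ is even. It has signature zero, so it is a sum of hyperbolic planes. The span of $e$ and $f$, with the class $\ell e$, is the invariant of the linear $S^4$-bundle over $S^4$ with clutching number $\ell$. Theorem \ref{thm:Wall} now gives (iii).

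Assume (iii). The standard torus actions on $S^8$ and $\HH P^2$ are GKM. By \cite[Remark 3.2 and Theorem 5.2]{GKZ}, the bundle $M^{\mathbf{PD}++}_{3,\ell+1,2,1}$ constructed there is a GKM manifold with clutching number $\pm\ell$, for every $\ell\geq0$. One of its fixed points has the weights $(1,0)$, $(0,1)$, $(3,\ell+1)$ and $(2,1)$. The product action on $S^4\times S^4$ with these weights has fixed points of both signs, so we can add any number of copies equivariantly. The invariant $2$-spheres are joined in pairs in this process, and the result is again GKM.
\end{proof}

\begin{rem}
The actions on manifolds with even form and $\sigma\neq0$, for instance those with the form of a K3 surface, never extend to a $2$-torus. Indeed, suppose $T^2$ acts effectively. By Proposition \ref{prop:even}, applied to a generic circle, it has a $4$-dimensional fixed component. The two normal weights there are linearly independent, so some circle in $T^2$ has a $6$-dimensional fixed component. This contradicts \eqref{eq:even}.
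\end{rem}

\end{document}
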